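\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\usp}{\mathfrak{usp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
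\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\bh}{\overline{\mathfrak{h}}}

\title[Symmetry classes for arbitrary symmetries of Fock space]
{Symmetry classes of free fermions with arbitrary symmetries of Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tenfold way of Heinzner, Huckleberry and Zirnbauer identifies the symmetry classes of quadratic fermion Hamiltonians with the classical compact symmetric spaces. It assumes that the symmetries act linearly on the field operators. We remove this assumption and determine the spaces of quadratic Hamiltonians that are singled out by an arbitrary group of unitary and antiunitary operators on a finite-dimensional Fock space.

Every symmetric space of compact type occurs, the exceptional ones included, and a single antiunitary involution suffices to produce it. Moreover, it occurs in every faithful orthogonal representation that is compatible with its Cartan involution, with exactly three exceptions: no ideal $\su_2$ may act by a single multiplet of spin $3/2$, $2$ or $3$. We also classify the symmetry classes with a flat factor, and those defined by symmetries that conserve fermion parity. The main step is to compute, for every Lie subalgebra of $\so_{2n}$, the stabilizer of its invariant exterior forms. This is done with the help of Simons' holonomy theorem.

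\medskip\noindent\textsf{Keywords}: tenfold way, many-body symmetries; symmetric spaces, spin representations, holonomy systems
\end{abstract}
\maketitle

\section{Introduction}\label{sect: intro}

Dyson's threefold way \cite{dyson} describes the Hamiltonians that commute with a group of unitary and antiunitary operators on a finite-dimensional Hilbert space. Part of its force is that nothing at all is assumed about the group. For fermions one asks the same question about Hamiltonians that are quadratic in the creation and annihilation operators. Altland and Zirnbauer \cite{az} conjectured that the answer is given by the large families of symmetric spaces. This was proved by Heinzner, Huckleberry and Zirnbauer \cite[Theorem 1.1]{hhz}: the symmetry classes are built from classical symmetric spaces of compact type, and all of these occur.

Unlike Dyson's theorem, that result comes with hypotheses on the symmetries. The group is generated by a compact group of single-particle transformations and at most two antiunitary operators of square $\pm\mathrm{Id}$, and it acts on Nambu space, the linear span of the field operators. Freed and Moore \cite[Theorem 4.16]{fm} removed the restrictions on the generators. The linear action on the field operators has been kept in all later treatments known to us. This is so in the Fock space formulation \cite{zirn}, in the work on interacting Hamiltonians \cite{ahs,mv}, and in the extension to symmetry algebras \cite{steh}, where symmetries acting only on Fock space are expressly set aside.

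Quantum mechanics, however, asks only that a symmetry be unitary or antiunitary on the space of states. A conserved quantity of degree four in the field operators, such as the square of a total spin, generates symmetries that in general do not act on Nambu space. In this paper we solve the classification problem with no hypothesis on the group.

Let $\F$ be the Fock space of $n$ fermion modes. As in \cite{hhz}, where each block is truncated, we take $n$ to be finite. The Hermitian field operators form a Euclidean space $E\cong\R^{2n}$. The quadratic Hamiltonians are the operators $\ii\hat X$, where $X\mapsto\hat X$ is the spin representation of $\so(E)$ on $\F$. For a group $G$ of unitary and antiunitary operators on $\F$ put
\[
 \fp_G=\{X\in\so(E):\ g\,(\ii\hat X)\,g^{-1}=\ii\hat X\ \text{ for all } g\in G\}.
\]
We call these subspaces the \emph{symmetry classes}. The task is to list them, as subspaces of $\so(E)$ and not merely up to isomorphism.

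One notion is needed to state the answer. An ideal $\fs\cong\su_2$ of a Lie algebra $\fh\subset\so(E)$ will be called \emph{accidental} if the $\fs$-module $E$ has exactly one nontrivial irreducible summand, and this summand has spin $3/2$, $2$ or $3$. Its real dimension is then $8$, $5$ or $7$.

\begin{thm}\label{rough}
For every group $G$ of unitary and antiunitary operators on $\F$, the time evolutions $\ee^{\hat X}$, $X\in\fp_G$, form a compact symmetric space. The spaces of compact type which arise are as follows.
\begin{enumerate}
\item A semisimple subalgebra $\fh\subset\so(E)$ is the symmetry class of a group of unitary operators if and only if it has no accidental ideal.
\item Let $\theta$ be an involution of a semisimple subalgebra $\fh\subset\so(E)$ whose $(-1)$-eigenspace $\fp$ generates $\fh$. Then $\fp$ is a symmetry class if and only if $\fh$ has no accidental ideal and $\theta$ is conjugation by an element of $\mathrm{O}(E)$.
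\item Up to coverings, every symmetric space of compact type occurs for some $n$ and some group $G=\{\mathrm{Id},T\}$, where $T$ is an antiunitary involution that commutes with fermion parity.
\end{enumerate}
\end{thm}

The first sentence is elementary. Parts (1) and (2) are the semisimple case of Theorem \ref{precise}, which lists all symmetry classes, with or without a flat factor. Theorem \ref{parity} does the same for groups that commute with fermion parity. Part (3) shows that the absence of exceptional spaces from the tenfold way is due to linearity alone, and cannot be enforced by taking the group to be small. On the other hand, for symmetries that act site by site, linearity is automatic on all modes that can hop, so that the tenfold way is recovered for these (Prop.\ \ref{onsite}).

The proof turns on a question of invariant theory: which elements of $\so(E)$ annihilate all exterior forms that are invariant under a given subalgebra? Theorem \ref{closure} answers it for every subalgebra. Groups that are determined by their invariant forms were called admissible by Bryant \cite{bryant}. The analogous question for polynomial invariants was treated by Solomon \cite{solomon}. Closest to our problem is the work of Panyushev \cite{pan}, who classified the irreducible orthogonal modules with a free algebra of exterior invariants, and those whose spin module is a multiple of an irreducible one. In physics, the description of symmetries by commutant algebras has been developed by Moudgalya and Motrunich \cite{mm}, with many free-fermion examples. The coincidences behind the accidental ideals are themselves old. They are related to the $\mathrm{SO}_5$ symmetry of spin-$3/2$ fermions \cite{whz} and to Racah's use of $\mathrm{G}_2$ in the $f$-shell \cite{racah}, and the relevant spin modules for spin $2$ and $3$ are computed in \cite{pan}. What we add is that the list is complete.

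Our starting point is Kostant's observation that the Casimir element of an orthogonal representation defines an invariant four-form, which is the obstruction to the Bianchi identity; see \cite{ms,nagy,pan} for this form and its uses. We apply it to the \emph{derivative} of the Casimir element along a larger algebra with the same invariants. That derivative is a curvature tensor, and Simons' theorem \cite{simons} then reduces the problem to groups that are transitive on spheres.

The model is set up in Sect.\ \ref{sect: model}. In Sect.\ \ref{sect: reduction} we eliminate the group $G$ in favor of invariant forms. The classification is carried out in Sect.\ \ref{sect: classify} for arbitrary groups and in Sect.\ \ref{sect: parity} for groups that conserve parity. Sect.\ \ref{sect: real} is devoted to realizations and contains the proof of Theorem \ref{rough}(3).

\section{Fermions with symmetries on Fock space}\label{sect: model}

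\subsection{Operators as exterior forms}

Let $V$ be a Hilbert space of dimension $n$, with Fock space $\F=\wedge V$ and Nambu space $W=V\oplus V^*$. The Hermitian elements of $W$ form the real space $E$. An orthonormal basis of $E$ consists of Majorana operators $\gamma_1,\dots,\gamma_{2n}$ with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. We identify the vector spaces $\wedge W$ and $\mathrm{End}(\F)$ by
\[
 \gamma_{j_1}\wedge\dots\wedge\gamma_{j_k}\longmapsto\gamma_{j_1}\cdots\gamma_{j_k}\qquad(j_1<\dots<j_k).
\]
For $X\in\so(E)$ let $\hat X=\frac14\sum X_{jk}\gamma_j\gamma_k$. This defines a representation by antihermitian operators, and
\begin{equation}\label{eq: action}
 [\hat X,\omega]=X\cdot\omega\qquad(\omega\in\wedge W),
\end{equation}
where the dot is the natural action on forms. Fermion parity is the operator $\Gamma=\pm\ii^n\gamma_1\cdots\gamma_{2n}$. Its eigenspaces $\F^\pm$ are the half-spin modules. Forms of even degree commute with $\Gamma$ and forms of odd degree anticommute with it.

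For a subspace $U\subset E$ we regard $\so(U)$ as a subalgebra of $\so(E)$. As an $\so(U)$-module, $\F$ is a multiple of the spin module of $U$, by which we mean the sum of the two half-spin modules if $\dim U$ is even. The \emph{support} of a subalgebra of $\so(E)$ is the orthogonal complement of the vectors it annihilates. Recall that every subalgebra of $\so(E)$ is the direct sum of its center and its simple ideals.

Every $t\in\mathrm{O}(E)$ extends to an antilinear $*$-automorphism of $\mathrm{End}(\F)$, which is conjugation by an antiunitary operator $T_t$, unique up to a phase. We have
\begin{equation}\label{eq: Tt}
 T_t\,\hat X\,T_t^{-1}=\widehat{tXt^{-1}},\qquad T_t\,\Gamma\,T_t^{-1}=(-1)^n\det(t)\,\Gamma .
\end{equation}
The antiunitary symmetries of \cite{hhz} are of this special form.

\subsection{Symmetry groups}

Let $G$ be any group of unitary and antiunitary operators on $\F$, and let $G_0$ be the subgroup of unitary ones. Then $X\in\fp_G$ means that $\hat X$ commutes with $G_0$ and anticommutes with $G\setminus G_0$.

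\begin{prop}\label{symm space}
The set $\{\ee^{\hat X}:X\in\fp_G\}$ is a compact symmetric space. The space $\fp=\fp_G$ is a Lie triple system, i.e., $[[\fp,\fp],\fp]\subset\fp$.
\end{prop}
\begin{proof}
If $G=G_0$, then $\fp_G$ is the Lie algebra of the centralizer $Z$ of $G_0$ in $\mathrm{Spin}(E)\subset\mathrm{U}(\F)$, and our set is the identity component of $Z$. Otherwise choose $T\in G\setminus G_0$. Since $T^2\in G_0$, conjugation by $T$ is an involution of the compact group $Z\cap TZT^{-1}$. Its $(-1)$-eigenspace in the Lie algebra is $\fp_G$, and our set is the image of the Cartan embedding for the identity component.
\end{proof}

\subsection{The closure of a Lie algebra}

For a subalgebra $\fh\subset\so(E)$ let $I(\fh)$ be the space of $\fh$-invariant elements of $\wedge W$, and let $I^\ev(\fh)$ be its part of even degree. By (\ref{eq: action}), $I(\fh)$ is the commutant of $\fh$ on $\F$. Thus $I(\fh)$ and $I^\ev(\fh)$ are unital $*$-algebras, and each is spanned by its unitary elements.

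\begin{defn}
The closure and the even closure of $\fh$ are
\[
 \bh=\{X\in\so(E):X\cdot I(\fh)=0\},\qquad
 \bh^{\,\ev}=\{X\in\so(E):X\cdot I^\ev(\fh)=0\}.
\]
\end{defn}

Both contain $\fh$. Being stabilizers, both are Lie algebras of compact subgroups of $\mathrm{SO}(E)$.

\section{Reduction to invariant forms}\label{sect: reduction}

In this section $\fp\subset\so(E)$ is a Lie triple system and $\fh=\fp+[\fp,\fp]$ is the Lie algebra it generates. A \emph{symmetry of $\fp$} is a unitary or antiunitary operator that commutes with $\ii\hat X$ for all $X\in\fp$. We say that $t\in\mathrm{O}(E)$ \emph{reverses} $\fp$ if $tXt^{-1}=-X$ for all $X\in\fp$. By (\ref{eq: Tt}) this means that $T_t$ is a symmetry of $\fp$.

The first step is to trade an arbitrary antiunitary symmetry for one that acts on Nambu space.

\begin{prop}\label{linearize}
If $\fp$ has an antiunitary symmetry $T$, then it is reversed by some $t\in\mathrm{O}(E)$.
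\end{prop}
\begin{proof}
The operator $T$ anticommutes with $\hat X$ for $X\in\fp$ and commutes with $\hat X$ for $X\in[\fp,\fp]$. Hence $T\hat XT^{-1}=\widehat{\theta X}$ for an automorphism $\theta$ of $\fh$ which is $-1$ on $\fp$.

If $X$ has eigenvalues $\pm\ii\epsilon_1,\dots,\pm\ii\epsilon_n$ on $W$, with $\epsilon_j\ge0$, then
\[
 \mathrm{Tr}_\F\,\ee^{s\hat X}=\prod\nolimits_j2\cos(s\epsilon_j/2)\qquad(s\in\R).
\]
This function determines the $\epsilon_j$. Indeed, unless $X=0$ its first positive zero is $\pi/\max\epsilon_j$, and one may divide by the corresponding factor and repeat. Since the function is real, it is unchanged when $\hat X$ is conjugated by an antiunitary operator. Thus $X$ and $\theta X$ have the same spectrum on $W$ for every $X\in\fh$. The representations $X\mapsto X$ and $X\mapsto\theta X$ of $\fh$ on $E$ therefore have the same character and are isomorphic. The orthogonal factor in the polar decomposition of an isomorphism is the required $t$.
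\end{proof}

\begin{prop}\label{reduction}
\leavevmode
\begin{enumerate}
\item $\fp$ is the class of a group of unitary operators if and only if $\fp=\bh$.
\item Suppose that $t$ reverses $\fp$. Then conjugation by $t$ is an involution of $\bh$, and $\fp$ is a symmetry class if and only if it is the whole $(-1)$-eigenspace of this involution.
\item Both statements hold for groups that commute with $\Gamma$ if $\bh$ is replaced by $\bh^{\,\ev}$, provided that $\det t=(-1)^n$ in (2).
\end{enumerate}
\end{prop}
\begin{proof}
If $\fp=\fp_G$ and $G'\supset G$ consists of symmetries of $\fp$, then $\fp=\fp_{G'}$. So it is enough to test the largest group of the kind in question.

The unitary symmetries of $\fp$ form the unitary group $G_0$ of $I(\fh)$, and $\fp_{G_0}=\bh$ because $G_0$ spans $I(\fh)$. This proves (1). In (2), $t$ normalizes $\fh$, hence preserves $I(\fh)$ and normalizes $\bh$. Its square acts trivially on $\bh$ since $T_t^2\in G_0$. The group of all symmetries of $\fp$ is $G_0\cup T_tG_0$, and its class is the $(-1)$-eigenspace. For (3) use the unitary group of $I^\ev(\fh)$, and note that $T_t$ commutes with $\Gamma$ by (\ref{eq: Tt}).
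\end{proof}

\section{Classification: arbitrary symmetry groups}\label{sect: classify}

It remains to compute closures. We treat the two kinds together. Thus $\fh\subset\so(E)$ is any subalgebra, and we put
\[
 (I,\fg)=(I(\fh),\bh)\ \ \text{in the \emph{full case}},\qquad
 (I,\fg)=(I^\ev(\fh),\bh^{\,\ev})\ \ \text{in the \emph{even case}}.
\]
The even case will be applied in Sect.\ \ref{sect: parity}.

\subsection{Statement of the main result}

The centralizer of $\fh$ in $\so(E)$ is a sum of algebras $\so_k$, $\mathfrak{u}_k$, $\usp_{2k}$, one for each isotypic component of $E$. Its center has a basis $J_1,\dots,J_c$ indexed by the summands $\mathfrak{u}_k$ and $\so_2$, where $J_a$ is a complex structure on one isotypic component and is zero on the others. The $J_a$ preserve $I$. The set of \emph{charges} is
\[
 \Sigma=\{q\in\mathbb{Z}^c:\ \text{some } 0\ne\omega\in I \text{ has } J_a\cdot\omega=\ii q_a\,\omega\text{ for all }a\},
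\]
and we put
\[
 \Sigma^\perp=\Big\{\sum\nolimits_a y_aJ_a:\ y\in\R^c,\ \sum\nolimits_a y_aq_a=0\text{ for all }q\in\Sigma\Big\}.
\]
The finite set $\Sigma$ can be read off from characters. In the full case it is the set of Fourier modes of $y\mapsto\int\det_E(1+h\,\ee^{\sum y_aJ_a})\,dh$, the integral being over the closed group generated by $\exp\fh$.

\begin{defn}\label{hidden}
The hidden algebras of $\fh$ are the following subalgebras $\fl\subset\so(E)$.
\begin{itemize}
\item[(H1)] Let $\fs\cong\su_2$ be an accidental ideal of $\fh$, with support $U$ of dimension $8$, $5$ or $7$. Then $\fl\subset\so(U)$ is the algebra $\usp_4$, $\so_5$ or $\fg_2$, respectively, that contains $\fs$ as a principal subalgebra.
\item[(H2)] Let $\fs\cong\so_m$, with $m\ge3$ odd, be an ideal of $\fh$ with support $U\cong\R^m\oplus\R^m$. Let $J_a$ be the complex structure of $U$ that commutes with $\fs$, and suppose that $q_a\in\{0,\pm m\}$ for all $q\in\Sigma$. Then $\fl=\su(U,J_a)\cong\su_m$.
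\item[(H3)] (Even case only.) Let $U\subset E$ have even dimension at least $4$, and let $\fh=\fa\oplus\mathfrak{r}$ with $\fa\subset\so(U)$ semisimple and $\mathfrak{r}\subset\so(U^\perp)$. Suppose that the two half-spin modules of $U$ are irreducible and isomorphic under $\fa$, and that $\mathfrak{r}$ has no nonzero invariant of odd degree in $\wedge U^\perp$. Then $\fl=\so(U)$.
\end{itemize}
\end{defn}

In (H2) the centralizer of $\fs$ is $\R J\oplus\so(U^\perp)$ for a complex structure $J$ of $U$. Hence $J$ commutes with $\fh$ and with the centralizer of $\fh$, and up to sign it is indeed one of the $J_a$. The pairs $(\fa,U)$ in (H3) are listed in Sect.\ \ref{sect: parity}.

\begin{thm}\label{precise}
A linear subspace $\fp\subset\so(E)$ is a symmetry class if and only if it is a Lie triple system and $\fh=\fp+[\fp,\fp]$ satisfies the following two conditions, taken in the full case.
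\begin{itemize}
\item[(i)] $\fh$ has no hidden algebra.
\item[(ii)] Either $\fp=\fh\supset\Sigma^\perp$; or $\fp$ is reversed by some $t\in\mathrm{O}(E)$ and contains every $Z\in\Sigma^\perp$ with $tZt^{-1}=-Z$.
\end{itemize}
The first alternative in (ii) describes the classes of unitary groups, the second those of groups with an antiunitary element.
\end{thm}

This will follow from the next result.

\begin{thm}\label{closure}
For every subalgebra $\fh\subset\so(E)$, in the full case as well as in the even case,
\[
 \fg=\fh+\Sigma^\perp+\sum\fl ,
\]
where $\fl$ runs through the hidden algebras of $\fh$. The center of $\fg$ is $\Sigma^\perp$.
\end{thm}

We begin with two simple observations.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item The center of $\fg$ is $\Sigma^\perp$, and it contains the center of $\fh$.
\item Every irreducible $\fg$-module that occurs in $\F$ is irreducible under $\fh$.
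\end{enumerate}
\end{lem}
\begin{proof}
The centralizer of $\fh$ in $\so(E)\cong\wedge^2E$ lies in $I$, so it commutes with $\fg$. Hence the center of $\fh$ is central in $\fg$. It also follows that the center of $\fg$ is the intersection of $\fg$ with the span of the $J_a$. Since $I$ is spanned by joint eigenvectors of the $J_a$, this intersection is $\Sigma^\perp$.

For (2) we may take the module inside $\F^+$ or $\F^-$. The orthogonal projection onto an $\fh$-submodule of it then belongs to $I^\ev(\fh)$, and therefore commutes with $\fg$.
\end{proof}

\subsection{The associated curvature tensors}

Identify $\so(E)$ with $\wedge^2E$ and regard the elements of $S^2(\wedge^2E)$ as four-linear forms on $E$. Such an element is an \emph{algebraic curvature tensor}, i.e., satisfies the Bianchi identity, exactly if it lies in the kernel of the exterior product $S^2(\wedge^2E)\to\wedge^4E$. We use two classical results.

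\medskip\noindent\textbf{Simons' theorem} \cite{simons}. \emph{Let $K\subset\mathrm{SO}(U)$ be a compact connected group, with Lie algebra $\mathfrak{k}$, which acts irreducibly on $U$. If $S^2\mathfrak{k}$ contains an algebraic curvature tensor that is not $K$-invariant, then $K$ is transitive on the unit sphere of $U$.}

\medskip\noindent\textbf{Groups transitive on spheres} (Montgomery--Samelson, Borel; see \cite[7.13]{besse}). \emph{The Lie algebra of such a transitive group is one of the following: $\so_d$ on $\R^d$; $\su_m$ or $\mathfrak{u}_m$ on $\C^m$; $\usp_{2m}$, $\usp_{2m}\oplus\mathfrak{u}_1$ or $\usp_{2m}\oplus\su_2$ on $\mathbb{H}^m$; $\fg_2$ on $\R^7$; $\spin_7$ on $\R^8$; $\spin_9$ on $\R^{16}$.}

\medskip
Here is a list of the simple algebras other than $\su_2$ which appear, together with some modules that occur in the spin module of $U$. We write $\varpi_i$ for the fundamental weights.
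\begin{equation}\label{table}
\begin{array}{lll}
 \fl & U & \text{occurring in the spin module of }U\\[2pt] \hline
 \su_m\ (m\ge3) & \C^m & \text{all fundamental modules}\\
 \usp_{2m}\ (m\ge2) & \mathbb{H}^m & \text{all fundamental modules}\\
 \so_{2r+1}\ (r\ge2) & \R^{2r+1} & \text{the spin module}\\
 \so_{2r}\ (r\ge3) & \R^{2r} & \text{both half-spin modules}\\
 \fg_2 & \R^7 & \C^7\\
 \spin_7 & \R^8 & \text{the spin module }\C^8\\
 \spin_9 & \R^{16} & \text{the module of highest weight }\varpi_1+\varpi_4
\end{array}
\end{equation}
In the first two rows the spin module of $U$ is $\wedge\C^m$ and $\wedge\C^{2m}$. The last three rows come from the familiar decompositions $8=7+1$, $16=8+7+1$ and $256=128+84+44$.

\begin{prop}\label{holonomy}
Let $\fs$ be a simple ideal of $\fh$ which is not an ideal of $\fg$. Then one of the following holds.
\begin{enumerate}
\item $\fs$ lies in a simple ideal $\fl$ of $\fg$ which, with its support $U$, appears in (\ref{table}).
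\item $\fs$ is diagonally embedded in an ideal $\so(U)\cong\su_2\oplus\su_2$ of $\fg$, where $\dim U=4$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(X_\nu)$ be an orthonormal basis of $\fs$ and put $P=\sum X_\nu\otimes X_\nu\in S^2\fg$. As an endomorphism of $\fg$, this is the orthogonal projection onto $\fs$. The four-form $\sum X_\nu\wedge X_\nu$ is $\fh$-invariant, hence $\fg$-invariant. Consequently $Y\cdot P\in S^2\fg$ is an algebraic curvature tensor for every $Y\in\fg$.

We recall the standard splitting of such tensors. Write $E$ as an orthogonal sum of irreducible $\fg$-modules $E_i$, and consider the ideals $\fg_{(i)}=\fg\cap\so(E_i)$ of $\fg$. Let $R\in S^2\fg$ be a curvature tensor and let each of the vectors $v_1,\dots,v_4$ lie in some $E_i$. Since $\fg$ preserves the $E_i$, the number $R(v_1,v_2,v_3,v_4)$ vanishes unless $v_1,v_2$ lie in one summand and $v_3,v_4$ lie in one summand. If these two summands differ, it vanishes by the Bianchi identity. So $R$ is the sum of its restrictions to the $E_i$, and $R(v_1,v_2,\cdot,\cdot)\in\fg_{(i)}$ for $v_1,v_2\in E_i$. In particular,
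\begin{equation}\label{eq: split}
 Y\cdot P\in\bigoplus\nolimits_i\,\fg_{(i)}\otimes\fg_{(i)}\qquad(Y\in\fg).
\end{equation}

Let $\fl_1,\dots,\fl_k$ be the simple ideals of $\fg$ to which $\fs$ projects nontrivially. These projections are injective, and $\fs\subset\fl_1\oplus\dots\oplus\fl_k$. Hence the component $P_{1j}$ of $P$ in $\fl_1\otimes\fl_j$ is nonzero for every $j$. For $j\ge2$ it is not $\fl_1$-invariant, since $\fl_1\otimes\fl_j$ has no such invariants. If $k=1$, then $P_{11}=P$ is not $\fl_1$-invariant, since $\fs$ is not an ideal of $\fg$. Now a simple ideal of $\fg$ is either contained in $\fg_{(i)}$ or orthogonal to it, and it lies in at most one $\fg_{(i)}$. It follows from (\ref{eq: split}) that $\fl_1,\dots,\fl_k$ all lie in a single $\fg_{(i)}$, and that the restriction of $Y\cdot P$ to $U=E_i$ is nonzero for some $Y\in\fl_1$.

This restriction is $Y\cdot(P|_U)$. It is orthogonal to all $\fg$-invariant tensors and thus is not invariant. By Simons' theorem, $\fg|_U$ is the Lie algebra of a group that is transitive on the sphere, and the $\fl_j$ are simple ideals of it. If $k=1$, then $\fl_1$ properly contains $\fs$, so $\fl_1\not\cong\su_2$, and we have (1).

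If $k\ge2$, then $k=2$ and $\fl_1\oplus\fl_2=\usp_{2m}\oplus\su_2$ on $U=\mathbb{H}^m$, so that $\fs\cong\su_2$. The case $m=1$ is (2). Suppose that $m\ge2$. A Cartan generator of the second summand acts on the spin module $\wedge\C^{2m}$ as the degree minus $m$, which is nonzero on $\wedge^1\C^{2m}$. Hence $\F$ contains an irreducible $\fg$-module $\C^{2m}\otimes N\otimes N'$, where $N$ is a nontrivial $\su_2$-module and $N'$ is a module for the ideal of $\fg$ complementary to $\fl_1\oplus\fl_2$. As $\fs$ acts nontrivially on the first two factors, this module contains two different spins of $\fs$, by the Clebsch--Gordan formula. But it is irreducible under $\fh$ by Lemma \ref{basic}, and therefore isotypic under the ideal $\fs$. This is a contradiction.
\end{proof}

\subsection{Modules which stay irreducible}

Next we determine the subalgebras under which the modules in (\ref{table}) stay irreducible. The answer could be extracted from Dynkin's tables \cite{dynkin}. We deduce it from the following short list, which goes back to the same source; see also \cite{ss,fg}.

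\medskip\noindent\textbf{Subalgebras containing a principal $\fsl_2$.} \emph{Let $\fa$ be a proper semisimple subalgebra of a classical simple complex Lie algebra $\fl$ which contains a principal $\fsl_2$ of $\fl$. Then $\fa$ is this $\fsl_2$ or, up to an automorphism of $\fl$, the pair is one of the standard inclusions}
\begin{equation}\label{eq: principal}
 \fsp_{2k}\subset\fsl_{2k},\quad \so_{2k+1}\subset\fsl_{2k+1},\quad \so_{2k-1}\subset\so_{2k},\quad \fg_2\subset\so_7,\ \fsl_7,\ \so_8 .
\end{equation}

Recall that an $\fsl_2$ is principal in $\fsl_m$, $\fsp_{2m}$ or $\so_{2r+1}$ if it is irreducible on the defining module, and in $\so_{2r}$ if that module has two irreducible summands, of dimensions $2r-1$ and $1$. In the next lemma all Lie algebras are complex.

\begin{lem}\label{branching}
Let $\fa$ be a proper semisimple subalgebra of $\fl$.
\begin{enumerate}
\item If $\fl=\fsl_m$, $m\ge3$, and all fundamental modules are $\fa$-irreducible, then $m$ is odd and $\fa=\so_m$.
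\item If $\fl=\fsp_{2m}$, $m\ge2$, and all fundamental modules are $\fa$-irreducible, then $m=2$ and $\fa$ is a principal $\fsl_2$.
\item If $\fl=\so_{2r+1}$, $r\ge2$, and the spin module is $\fa$-irreducible, then $r=2$ and $\fa$ is a principal $\fsl_2$.
\item If $\fl=\so_9$, the module of highest weight $\varpi_1+\varpi_4$ is not $\fa$-irreducible.
\item If $\fl=\so_{2r}$, $r\ge3$, and both half-spin modules are $\fa$-irreducible, then they are isomorphic under $\fa$.
\item If $\fl=\fg_2$ and $\C^7$ is $\fa$-irreducible, then $\fa\cong\fsl_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a Cartan subalgebra $\mathfrak{t}$ and simple roots for $\fa$, and let $x\in\mathfrak{t}$ be the element on which all simple roots equal $1$. Then $2x$ is the semisimple element of a principal $\fsl_2$-triple of $\fa$, whose span we call $\fa_0$. Consider a nontrivial irreducible $\fa$-module of highest weight $\mu$. The largest eigenvalue $\mu(x)$ of $x$ on it is simple, and the next one is $\mu(x)-1$. The weights belonging to the latter have multiplicity one and are of the form $\mu-\alpha$ with $\alpha$ simple. All eigenvalues differ by integers.

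Extend $\mathfrak{t}$ to a Cartan subalgebra of $\fl$, and choose simple roots $\beta_i$ of $\fl$ with $\beta_i(x)\ge0$. Suppose that the $\fl$-module $M$ of highest weight $\lambda\neq0$ is $\fa$-irreducible. Since $\fl\subset\mathrm{End}(M)$, all $\beta_i(x)$ are integers. If $\varpi_i$ occurs in $\lambda$, then $\lambda-\beta_i$ is a weight of $M$, so $\beta_i(x)>0$. If $\lambda=\varpi_i$, then $\lambda-\beta_i$ gives the second largest eigenvalue of $x$, so $\beta_i(x)=1$.

In (1) and (2) we get $\beta_i(x)=1$ for all $i$, so $\fa_0$ is principal in $\fl$ and (\ref{eq: principal}) applies. Consider (1). If $m$ is even, $\fa$ preserves a symplectic form and $\wedge^2\C^m$ is reducible. If $m$ is odd, $\fa$ is a submodule of $\so_m\cong\wedge^2\C^m$, whence $\fa=\so_m$. In (2) we have $\fa=\fa_0$. Under it the second fundamental module has $m-1$ irreducible summands, so $m=2$.

For the orthogonal algebras let $\pm\varepsilon_1,\dots,\pm\varepsilon_r$ be the nonzero weights of the defining module, in the standard order, and put $h_i=\varepsilon_i(x)$.

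In (3) and (4), irreducibility implies that $h_1\ge\dots\ge h_r=\beta_r(x)$ are positive integers. So $x$ has integer eigenvalues on $\C^{2r+1}$ and a one-dimensional kernel. Thus $\fa_0$ is irreducible on $\C^{2r+1}$, and $h_i=r+1-i$. As $\fg_2$ has no irreducible module of dimension $8$, (\ref{eq: principal}) gives $\fa=\fa_0$, and then $\dim M=2\lambda(x)+1$. In (3) this reads $2^r=\frac12r(r+1)+1$, which forces $r=2$. In (4) it reads $128=19$, which is false.

In (5) we have $h_{r-1}\pm h_r=1$, so $h_{r-1}=1$ and $h_r=0$. Let $\mu_i$ be the restriction of $\varepsilon_i$ to $\mathfrak{t}$. The difference of the half-spin characters is $\prod_i(\ee^{\mu_i/2}-\ee^{-\mu_i/2})$, so it suffices to show that some $\mu_i$ is zero.

Suppose first that $h_{r-2}=1$. The half-spin module of highest weight $\lambda_\pm=\frac12(\varepsilon_1+\dots+\varepsilon_{r-1}\pm\varepsilon_r)$ has the weights $\lambda_\pm-(\varepsilon_i\pm\varepsilon_r)$, $i=r-2,r-1$, and their value on $x$ is $\lambda_\pm(x)-1$. Hence $\mu_{r-2}\pm\mu_r$ and $\mu_{r-1}\pm\mu_r$ are simple roots of $\fa$, and $\mu_{r-2}\ne\mu_{r-1}$. Simple roots are linearly independent, so the relation
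\[
 (\mu_{r-2}+\mu_r)+(\mu_{r-1}-\mu_r)=(\mu_{r-2}-\mu_r)+(\mu_{r-1}+\mu_r)
\]
forces $\mu_r=0$. Suppose now that $h_{r-2}\ge2$. Then $x$ has integer eigenvalues on $\C^{2r}$, with $0$ double and $1$ simple, so $\fa_0$ is principal in $\fl$. By (\ref{eq: principal}), $\fa$ annihilates a nonzero vector in $\C^{2r}$ or, if $r=4$, in a half-spin module. The latter is excluded by irreducibility, and again some $\mu_i$ is zero.

In (6), $\fa$ is simple because $7$ is prime, and its rank is at most two. Neither $\fsl_3$ nor $\fsp_4$ has an irreducible module of dimension $7$.
\end{proof}

\subsection{Computation of the closure}

\begin{proof}[Proof of Theorem \ref{closure}]
The center was found in Lemma \ref{basic}. We first show that every hidden algebra $\fl$ annihilates $I$.

In (H1) the irreducible $\fl$-modules in $\F$ have dimensions $1,4,5$ for $\usp_4$, dimension $4$ for $\so_5$, and dimensions $1,7$ for $\fg_2$. Under the principal subalgebra $\fs$ they stay irreducible and pairwise nonisomorphic. So $\fl$ and $\fs$ have the same commutant on $\F$, and this contains $I$.

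In (H2) we have
\[
 \wedge U_\C=\bigoplus\nolimits_{k,l}\mathrm{Hom}(\wedge^k\C^m,\wedge^l\C^m),
\]
where the summand shown has $J_a$-charge $l-k$. Since $m$ is odd, the $\so_m$-modules $\wedge^k\C^m$ are irreducible, and $\wedge^k\C^m\cong\wedge^l\C^m$ exactly if $l=k$ or $l=m-k$. The resulting $\fs$-invariants are $\su_m$-invariant precisely when $l=k$ or $\{k,l\}=\{0,m\}$, that is, when their charge is $0$ or $\pm m$. Now $I$ is a $J_a$-stable subspace of $(\wedge U_\C)^{\fs}\otimes\wedge U^\perp_\C$. Therefore
\begin{equation}\label{eq: charge}
 \su(U,J_a)\cdot I=0\quad\Longleftrightarrow\quad q_a\in\{0,\pm m\}\ \text{ for all }q\in\Sigma .
\end{equation}

In (H3) we have $I=(\wedge^\ev U_\C)^{\fa}\otimes(\wedge^\ev U^\perp_\C)^{\mathfrak{r}}$. The even Clifford algebra of $U$ is the sum of the endomorphism algebras of the two half-spin modules. By Schur's lemma the first factor is spanned by the two projections, which are $\so(U)$-invariant.

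For the opposite inclusion we decompose $[\fg,\fg]$ into \emph{components}. These are its simple ideals, except that an ideal $\so(U)$ as in Prop.\ \ref{holonomy}(2) counts as one component. By that proposition every simple ideal of $\fh$ lies in a component. By Lemma \ref{basic} the center of $\fh$ is central in $\fg$. Hence for each component $\fl$ we have $\fh=\fa\oplus\mathfrak{r}$, where $\fa=\fh\cap\fl$ is semisimple or zero and $\mathfrak{r}$ lies in the complementary ideal of $\fg$. We must show that $\fl$ is hidden if $\fa\ne\fl$.

Let $M$ be an irreducible $\fl$-module occurring in $\F$. It is a tensor factor of an irreducible $\fg$-module $M\otimes N$ in $\F$. If $M'\subset M$ is an $\fa$-submodule, then $M'\otimes N$ is an $\fh$-submodule. So $M$ is $\fa$-irreducible by Lemma \ref{basic}. In particular $\fa\neq0$. If $\fa\ne\fl$, Prop.\ \ref{holonomy} thus applies to a simple ideal of $\fa$. Running through (\ref{table}) with Lemma \ref{branching}, we see that $\spin_7$ and $\spin_9$ are impossible, and that only the following cases remain.
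\begin{itemize}
\item $\fl$ is $\usp_4$ on $\R^8$, $\so_5$ on $\R^5$ or $\fg_2$ on $\R^7$, and $\fa\cong\su_2$ acts irreducibly on that space. This is (H1).
\item $\fl=\su_m$ on $\C^m$, with $m$ odd and $\fa=\so_m$. By (\ref{eq: charge}) this is (H2).
\item $\fl=\so(U)$ with $\dim U\ge4$ even, and the half-spin modules are irreducible and isomorphic under $\fa$. The case $\dim U=4$ is that of Prop.\ \ref{holonomy}(2).
\end{itemize}
In the last case $\mathfrak{r}$ commutes with $\so(U)$, so $\mathfrak{r}\subset\so(U^\perp)$. An $\fa$-isomorphism between the half-spin modules is an $\fh$-invariant odd element $\omega\ne0$ of $\wedge U_\C$. It is not $\fl$-invariant, since the invariants of $\so(U)$ have degree $0$ or $\dim U$. Hence $\omega\notin I$, and we are in the even case. If $\eta\neq0$ were an odd $\mathfrak{r}$-invariant in $\wedge U^\perp$, then $\omega\wedge\eta$ would be an element of $I$ that is not $\fl$-invariant. So there is none, and we have (H3).
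\end{proof}

\subsection{The symmetry classes}

\begin{proof}[Proof of Theorem \ref{precise}]
Each hidden algebra contains an ideal of $\fh$, namely $\fs$ or $\fa$, which it does not normalize. By Theorem \ref{closure}, condition (i) is therefore equivalent to $\fh$ being an ideal of $\fg$, and it implies $\fg=\fh+\Sigma^\perp$.

Let $\fp=\fp_G$. It is a Lie triple system by Prop.\ \ref{symm space}. If $G$ is unitary, then $\fp=\fh=\fg$ by Prop.\ \ref{reduction}, which gives (i) and the first alternative in (ii). Otherwise Prop.\ \ref{linearize} provides $t$, and by Prop.\ \ref{reduction} $\fp$ is the $(-1)$-eigenspace of the involution of $\fg$ defined by $t$. This gives the second alternative in (ii). It also shows that $\fp+[\fp,\fp]$ is an ideal of $\fg$, which is (i).

Conversely, assume (i), so that $\fg=\fh+\Sigma^\perp$. Under the first alternative $\fp=\fg$. Under the second, $t$ normalizes $\fh$ and the center $\Sigma^\perp$ of $\fg$. Its $(-1)$-eigenspace in $\fh$ is $\fp$, and that in $\Sigma^\perp$ lies in $\fp$. In both cases Prop.\ \ref{reduction} shows that $\fp$ is a symmetry class, and in the second the group may be taken to contain $T_t$.
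\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}(1) and (2)]
Let $\fh$ be semisimple, and let $W_a\subset W$ be the $\ii$-eigenspace of $J_a$. The top exterior power of $W_a$ lies in $I(\fh)$, and only its $a$-th charge is nonzero. Hence $\Sigma^\perp=0$. Further, (H2) cannot occur. Indeed, the other simple ideals of $\fh$ act on $U$ by multiples of $J_a$, hence trivially, so the isomorphism $\wedge^{(m-1)/2}\C^m\to\wedge^{(m+1)/2}\C^m$ is an element of $I(\fh)$ of charge $1$. Thus (i) says that $\fh$ has no accidental ideal, and (ii) says that $\fp=\fh$ or that $\fp$ is reversed by some $t$.
\end{proof}

\begin{ex}
For flat classes the dependence on $\Sigma$ is of an arithmetic nature. Let $\fp=\R X$, where $X$ has distinct positive single-particle energies $\epsilon_1,\dots,\epsilon_n$. The $J_a$ rotate the individual modes, and $\Sigma$ consists of the $q\in\{0,\pm1\}^n$ with $\sum q_a\epsilon_a=0$. An element $t$ that reverses $X$ reverses every $J_a$. So $\fp$ is a symmetry class exactly if these resonances determine the energies up to scale. This is true of the energies $(1,2,3,4)$ and false of $(1,2,3)$.
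\end{ex}

\section{Classification: symmetries which conserve parity}\label{sect: parity}

If fermion parity is regarded as a superselection rule, one admits only groups that commute with $\Gamma$. We call their classes \emph{even}. They are governed by the even case of Theorem \ref{closure}.

The difference of the characters of $\F^+$ and $\F^-$ is, up to sign, $\prod_j(\ee^{\mu_j/2}-\ee^{-\mu_j/2})$, where $\pm\mu_1,\dots,\pm\mu_n$ are the weights of $\fh$ on $W$. Hence $I(\fh)$ contains an odd unitary operator if and only if zero is one of these weights. We then say that $\fh$ has a \emph{zero mode}.

\begin{thm}\label{parity}
A linear subspace $\fp\subset\so(E)$ is an even symmetry class if and only if it is a Lie triple system and, with $\fh=\fp+[\fp,\fp]$, one of the following holds.
\begin{enumerate}
\item Conditions (i) and (ii) of Theorem \ref{precise} hold in the even case, where $t$ in (ii) is required to have determinant $(-1)^n$.
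\item These conditions hold in the full case, $\fh$ has a zero mode, and $\fp$ is reversed by some element of $\mathrm{O}(E)$ but by none of determinant $(-1)^n$.
\end{enumerate}
\end{thm}
\begin{proof}
With Prop.\ \ref{reduction}(3) and the even case of Theorem \ref{closure}, the proof of Theorem \ref{precise} shows that (1) is sufficient. It also shows that (1) is necessary if the group is unitary, or if $\fp$ is reversed by an element of determinant $(-1)^n$.

Let $\fp=\fp_G$ be an even class which is not covered by this. Then $G$ contains an antiunitary operator $T$, and by Prop.\ \ref{linearize} $\fp$ is reversed by some $t$, necessarily of determinant $-(-1)^n$. By (\ref{eq: Tt}), $T_t^{-1}T$ is an odd unitary element of $I(\fh)$. Thus (2) holds.

Conversely, assume (2). Let $G$ be the group of all symmetries of $\fp$, and let $G'$ be the subgroup that commutes with $\Gamma$. Then $\fp=\fp_G\subset\fp_{G'}$ by Theorem \ref{precise}. Multiplying $T_t$ by an odd unitary element of $I(\fh)$, we obtain an antiunitary $T\in G'$. By Prop.\ \ref{linearize}, $\fp_{G'}$ is reversed by some $t'$. Since $t'$ reverses $\fp$, its determinant is $-(-1)^n$. Hence $u=T_{t'}^{-1}T$ is an odd unitary symmetry of $\fp_{G'}$. It follows that $I(\fh)=I^\ev(\fh)+uI^\ev(\fh)$ commutes with $\fp_{G'}$. As $G\subset I(\fh)\cup T I(\fh)$, we conclude that $\fp_{G'}=\fp_G=\fp$.
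\end{proof}

\begin{rem}
The condition on $(\fa,U)$ in (H3) means that the zero weight of $U$ has multiplicity two and that $U$ is co-primary in the sense of \cite{pan}. Panyushev shows that a co-primary module is a sum of trivial modules and of modules of the following kinds, each for its own simple ideal: adjoint modules, little adjoint modules in types $B$, $C$, $F_4$, and traceless symmetric squares for $\so_{2k+1}$. Counting zero weights leaves two possibilities. Either $(\fa,U)$ is the direct sum of two pairs taken from $(\so_{2k+1},\R^{2k+1})$, $k\ge0$, and $(\su_2,\R^5)$, or it is one of
\[
 (\su_3,\R^8),\quad(\so_5,\R^{10}),\quad(\fg_2,\R^{14}),\quad(\so_5,\R^{14}),\quad(\usp_6,\R^{14}),\quad(\mathfrak{f}_4,\R^{26}).
\]
For instance, $\so_{2n-1}\subset\so_{2n}$ with $n\ge2$ is a symmetry class, but not an even one.
\end{rem}

\section{Physical realizations}\label{sect: real}

\subsection{A single time reversal}

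The groups used in Sect.\ \ref{sect: reduction} were as large as possible. If we add idle modes, on which the Hamiltonians do not act, a single operator can do their work.

\begin{prop}\label{single}
Let $\fp\subset\so(E)$ be a symmetry class that is reversed by an involution $t\in\mathrm{O}(E)$. Then there are an even-dimensional Euclidean space $E'\supset E$ and an antiunitary involution $T$ of its Fock space, commuting with parity, such that the class of $\{\mathrm{Id},T\}$ in $\so(E')$ is $\fp$.
\end{prop}
\begin{proof}
Let $\fh=\fp+[\fp,\fp]$, and let $\omega_1,\dots,\omega_k$ be a basis of $I(\fh)$ consisting of real homogeneous eigenvectors of $t$. Put $E'=E\oplus E_+\oplus E_-$ and extend $t$ by $\pm1$ on $E_\pm$. We take both $E_\pm$ large and such that $t$ has trace zero. Then $T_t$ may be taken to be complex conjugation in a suitable occupation number basis. It is an involution and commutes with parity.

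Choose nonzero monomials $\eta_j$ in vectors of $E_+$ and $E_-$ such that $\omega_j\wedge\eta_j$ is $t$-invariant and has degree $4(n+j)$. Choose also two subspaces that span $E_+$ and two that span $E_-$, such that the four dimensions are distinct multiples of $4$ greater than $4(n+k)$. Let $Q$ be the sum of their volume forms and of all $\omega_j\wedge\eta_j$. The terms of $Q$ are real, $t$-invariant and of distinct degrees divisible by $4$. So $Q$ is a Hermitian operator that commutes with $T_t$ and with parity.

We claim that
\begin{equation}\label{eq: stab}
 \{X\in\so(E'):\ tXt^{-1}=-X,\ X\cdot Q=0\}=\fp .
\end{equation}
Clearly $\fp$ lies in the left side. An element $X$ of the left side annihilates each term of $Q$. Hence it preserves the four subspaces. As it exchanges the eigenspaces of $t$, it vanishes on them, so $X\in\so(E)$. Then $(X\cdot\omega_j)\wedge\eta_j=0$ gives $X\in\bh$, and $X\in\fp$ by Prop.\ \ref{reduction}(2).

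For real $s\neq0$ let $T=\ee^{\ii sQ}\,T_t\,\ee^{-\ii sQ}$, and let $\fp_s$ be the class of $\{\mathrm{Id},T\}$. It contains $\fp$. Write $X=X_++X_-$ with $tX_\pm t^{-1}=\pm X_\pm$, and put $D=[\ii Q,\cdot\,]$. Then $X\in\fp_s$ if and only if $\ee^{-sD}\hat X$ anticommutes with $T_t$. Since $D$ anticommutes with conjugation by $T_t$, this means $\cosh(sD)\hat X_+=\sinh(sD)\hat X_-$. After rescaling $X_+$, we see that $\fp_s$ is isomorphic to the kernel of the real linear map
\[
 L_s(X)=\cosh(sD)\hat X_+-s^{-1}\sinh(sD)\hat X_- .
\]
As $s\to0$ this converges to $L_0(X)=\hat X_++\ii\,X_-\cdot Q$. The first term has degree two and the second has no component of that degree, so $\ker L_0=\fp$ by (\ref{eq: stab}). The dimension of the kernel is upper semicontinuous. Hence $\fp_s=\fp$ for all small $s\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}(3)]
A symmetric space of compact type is given by a compact semisimple Lie algebra $\fh$ and an involution $\theta$ whose $(-1)$-eigenspace $\fp$ generates $\fh$. Let $E=\fh\oplus\fh$ be twice the adjoint module and let $t=\theta\oplus\theta$. There is no accidental ideal, so $\fp$ is a symmetry class by part (2). Now apply Prop.\ \ref{single}.
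\end{proof}

Note that $T$ can be taken arbitrarily close to the operator $T_t$, whose class is of type $BD$I.

\subsection{The exceptional classes}

\begin{prop}
An irreducible symmetric space of compact type belonging to $\fg_2$, $\mathfrak{f}_4$, $\mathfrak{e}_6$, $\mathfrak{e}_7$ or $\mathfrak{e}_8$ occurs, up to coverings, as a symmetry class of $n$ fermion modes if and only if $n$ is at least $4$, $13$, $27$, $56$ or $124$, respectively.
\end{prop}
\begin{proof}
The Lie algebra generated by the class contains the exceptional algebra. The smallest nontrivial real modules of these algebras have dimensions $7$, $26$, $54$, $112$ and $248$, which gives the bounds. Conversely, each of these modules is the only nontrivial one of its dimension, so every automorphism of the algebra is induced by an orthogonal transformation. Add trivial summands and apply Theorem \ref{rough}, part (1) for the group manifolds and part (2) for the other spaces.
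\end{proof}

\begin{ex}
Let $n=4$ and $E=\R^7\oplus\R$, and let $Q$ be the $\mathrm{G}_2$-invariant four-form of $\R^7$, regarded as a conserved two-body charge. The class of the group $\{\ee^{\ii sQ}\}$ is $\fg_2$. Adjoining $T_t$ for an element $t\in\mathrm{G}_2$ of order two gives the space $\mathrm{G}_2/\mathrm{SO}_4$. The analogous operator with stabilizer $\spin_7$ is the interaction of Fidkowski and Kitaev \cite{fk}.
\end{ex}

\subsection{On-site symmetries and the tenfold way}

Finally we explain why the new classes are not met in lattice models with internal symmetries. For $U\subset E$ let $\Cl(U)$ be the algebra of operators generated by $U$. Let $E=E_1\oplus\dots\oplus E_N$ be an orthogonal decomposition into \emph{sites}. We say that $G$ acts \emph{on site} if conjugation by each $g\in G$ preserves every $\Cl(E_\nu)$ and sends $\Gamma$ to $\pm\Gamma$. No linearity is assumed. Let
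\[
 U_0=\{v\in E:\ gvg^{-1}\in E\text{ for all }g\in G\}
\]
be the largest subspace of $E$ on which $G$ acts linearly, and put $U_\nu=E_\nu\cap U_0^\perp$ for $1\le\nu\le N$.

\begin{prop}\label{onsite}
If $G$ acts on site, then $E=\bigoplus_{\nu=0}^NU_\nu$ and $\fp_G=\bigoplus_{\nu=0}^N\big(\fp_G\cap\so(U_\nu)\big)$.
\end{prop}
\begin{proof}
The odd parts of the algebras $\Cl(E_\nu)$ are $G$-stable and linearly independent. Hence $U_0=\bigoplus_\nu(U_0\cap E_\nu)$, which gives the first statement. For $\nu\ge1$ the algebra $\Cl(U_\nu)$ is the graded commutant of $U_0\cap E_\nu$ in $\Cl(E_\nu)$. So it is $G$-stable, as is $\Cl(U_0)$.

Let $X\in\fp_G$, and write $\hat X=\sum_{\mu\le\nu}A_{\mu\nu}$ according to $E=\bigoplus U_\nu$. Here $A_{\nu\nu}$ lies in the even traceless part of $\Cl(U_\nu)$, and $A_{\mu\nu}$ lies in $\Cl^{\mathrm{odd}}(U_\mu)\otimes\Cl^{\mathrm{odd}}(U_\nu)$ for $\mu<\nu$. These spaces are $G$-stable and linearly independent, so each $\ii A_{\mu\nu}$ commutes with $G$.

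For $\mu<\nu$ write $A_{\mu\nu}=\sum_ju_jv_j$ with linearly independent $u_j\in U_\mu$ and with $v_j\in U_\nu$. From $\sum gu_jg^{-1}\otimes gv_jg^{-1}=\pm\sum u_j\otimes v_j$ it follows that each $gv_jg^{-1}$ lies in the complex span of the $v_k$. Being Hermitian, it lies in $E$. Thus $v_j\in U_0\cap U_\nu=0$, and $A_{\mu\nu}=0$.
\end{proof}

The summand $\fp_G\cap\so(U_0)$ contains all couplings between different sites. It is defined by a linear action, and so it is classical by \cite{hhz,fm}. A class outside the tenfold way must therefore either be confined to single sites, such as an atomic shell or a quantum dot, or be protected by a symmetry that does not act on site.

\end{document}
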